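# The quivers of finite multiplicative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinser proved that the representation ring of a rooted tree quiver is a finitely generated $\mathbb Z$-module modulo nilpotents, and asked for the forbidden minors characterizing this property. We solve this problem over every field. A connected quiver has the property if and only if it is a tree whose tensor unit is preprojective or preinjective. We list these quivers and 74 forbidden minors, and we extend Kinser's structure theorem and splitting principle to the whole class.

## 1. Introduction

Fix a field $\Bbbk$. Quivers are finite and representations are finite dimensional. The *representation ring* $R(Q)$ is the split Grothendieck ring of $\operatorname{rep}Q$ under the pointwise tensor product. Its unit $\mathbf 1$ has $\Bbbk$ at every vertex and the identity on every arrow. Following [K2], $Q$ has *finite multiplicative type* if $R(Q)_{\rm red}$ is a finitely generated $\mathbb Z$-module. It suffices to study connected quivers.

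### Previous results

Dynkin quivers have finite multiplicative type by Gabriel's theorem. Herschend [H1, H2] computed their rings in types $A$, $D$ and $E_6$. The best general results are due to Kinser [K2]:

* Rooted trees (trees with a unique sink) and their opposites have finite multiplicative type, as conjectured by Derksen. They satisfy $R(Q)_{\rm red}\cong\mathbb Z^N$ and a splitting principle for tensor powers.
* Finite multiplicative type passes to opposite quivers and to *minors*, which are obtained by contracting arrows and deleting arrows or vertices.
* It fails for the loop, for one orientation of $\widetilde D_4$, and for one orientation of $\widetilde E_6$.

Section 6 of [K2] poses the determination of the forbidden minors as an open problem, even over $\mathbb C$, and notes that the answer might depend on the field. Later work describes $R(Q)$ in type $\widetilde A$ [DH] and constructs idempotents for acyclic quivers [KS]. I know of no later work that enlarges Kinser's class of examples or his list of obstructions.

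### New results

An *arm* at a vertex $c$ is a path starting at $c$, with any orientation. We encode it by a word read outwards: $s$ is an arrow pointing towards $c$, and $q$ is an arrow pointing away from $c$. The star with arms $w_1,\dots,w_r$ is written $(w_1,\dots,w_r)$.

If $T$ is a rooted tree, $wT$ means that the root of $T$ is identified with the far end of $w$. Let $\mathsf F$ be the rooted tree $\bullet\to\bullet\leftarrow\bullet$. The symbol $[j,i]$ denotes any word with $j$ letters $s$ and $i$ letters $q$, with different occurrences chosen independently.

A quiver has **type I–VI** if it equals $(s^k,uT,wT')$ as in the following table. Where only the number of $q$'s is prescribed, any number of $s$'s may occur, in any positions.

| Type | $k$ | $u$ | $w$ | $T$ | $T'$ |
|---|---|---|---|---|---|
| I | $0$ | any | any | any | any |
| II | $\ge1$ | one $q$ | one $q$ | any | any |
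| III | $1$ | at least one $q$ | $w=q$ | any | point |
| IV | $1$ | two $q$'s | one $q$ | any | point |
| V | $2$ | two $q$'s | $w=q$ | point | point |
| VI | $1$ | three $q$'s | $w=[1,1]$ | point | point |

The **forbidden quivers** are the loop, the following quivers, and their opposites:

$$\begin{array}{lll}
F_1=(s,s,q,q), & F_2=([1,1],[1,1],[1,1]), & F_3=(ss,qq,[1,1]),\\
F_4=(s,[1,2],[1,2]), & F_5=(sss,q,[1,2]), & \\
F_6=(ss,q,[2,3]), & F_7=(s,[1,1],[1,4]), & \\
F_8=(s,qq,q\mathsf F), & F_9=(ss,q,qq\mathsf F), & F_{10}=(s,[1,1],qqq\mathsf F).
\end{array}$$

There are 74 in all. Besides the loop, they comprise $1,6,18,40$ orientations of $\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$ respectively, and eight wild quivers.

**Theorem A.** *For a connected quiver $Q$ and any field $\Bbbk$, the following are equivalent.*

1. *$Q$ has finite multiplicative type.*
2. *No minor of $Q$ is forbidden.*
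3. *$Q$ or $Q^{\rm op}$ has one of the types I–VI.*
4. *$Q$ is a tree and $\mathbf 1$ is preinjective or preprojective.*

In particular, the property does not depend on the field. Rooted trees form the subcase of type I in which $u$ and $w$ are empty.

For an indecomposable $E$, let $r_E(V)$ be the multiplicity of $E$ as a direct summand of $E\otimes V$. Extending Kinser's terminology, call $E$ *reduced* if $r_E\colon R(Q)\to\mathbb Z$ is a ring homomorphism and $r_E(E)=1$. For reduced $E,E'$, write $E\le E'$ if $r_E(E')\neq0$.

**Theorem B.** *Suppose $Q$ satisfies condition (3). Then the reduced representations form a finite poset $\mathcal E$, and the following hold.*

(a) *The maps $r_E$ induce a ring isomorphism $R(Q)_{\rm red}\cong\mathbb Z^{\mathcal E}$, and $\mathcal E$ is a $\mathbb Z$-basis of $R(Q)_{\rm red}$.*

(b) *If $E$ is maximal in $\mathcal E$ subject to $r_E(V)\ne0$, then for all large $n$,*
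$$V^{\otimes n}\cong E^{\oplus r_E(V)^n}\oplus V_n,\qquad r_E(V_n)=0.$$

Thus Kinser's ring isomorphism and splitting principle hold for every quiver of finite multiplicative type.

The proof uses pushouts to turn a quiver of type I–VI into a rooted tree. Pushouts do not commute with tensor products, but they are colax monoidal, and this is enough to split tensor powers. We do not use Kinser's theorem on rooted trees.

## 2. Walks and flips

In formulas involving subspaces, $\cap$ binds more tightly than $+$.

### 2.1. Walks

We use the standard calculus of linear relations, as in [R]. A *walk* $\omega$ from $z$ to $x$ is a sequence of arrows, each traversed forwards or backwards. For $N\subseteq V_z$, define $\omega(N)\subseteq V_x$ by taking images along forward arrows and preimages along backward arrows. The pullback of $V$ along $\omega$ is a representation of type $A$, so it is a direct sum of interval modules.

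Consider an arm from $c$ to $t$. Let $z$ be a vertex on it, reached after $j$ letters $s$ and $i$ letters $q$, and let $\omega$ be the walk from $z$ to $c$. The *$s$-space* $I_j=\omega(V_z)$ depends only on $j$, and the *$q$-space* $K_i=\omega(0)$ depends only on $i$. They form a flag
$$0=K_0\subseteq K_1\subseteq\cdots\subseteq I_1\subseteq I_0=V_c.$$
The closed walk from $c$ to $z$ and back acts by
$$N\longmapsto N\cap I_j+K_i=(N+K_i)\cap I_j. \tag{2.1}$$
If $\rho$ is the walk from $c$ to $t$, then for all $i,j$,
$$\rho(N)=\rho(N\cap I_j)=\rho(N+K_i). \tag{2.2}$$

Let $U$ be the colimit of $V$ over the arm. The following two facts are checked on interval modules.

* **(C1)** Elements of $V_c$ and $V_t$ have the same image in $U$ exactly when they are related by $\rho$. Hence the preimage in $V_t$ of the image of $N\subseteq V_c$ is $\rho(N)$.
* **(C2)** The preimage in $V_c$ of the image in $U$ of the colimit over the segment from $z$ to $t$ is $I_j$.

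### 2.2. Flips

Suppose a tree $Q$ contains a path $c_k\to\cdots\to c_0$, where $k\ge0$, and arrows $c_0\to y$ and $c_0\to z$. Suppose no other arrow meets any $c_i$. The *flip* $Q'$ is obtained by reversing these $k+2$ arrows. Define $\Phi\colon\operatorname{rep}Q\to\operatorname{rep}Q'$ by the pushouts
$$(\Phi V)_{c_{k-i}}=V_y\sqcup_{V_{c_i}}V_z,$$
with the natural maps, leaving everything else unchanged. This is a variant of the reflection functors of [BGP].

We recall that an indecomposable $M$ is preinjective if and only if $\operatorname{Hom}(M,V)\ne0$ for only finitely many indecomposables $V$. Indeed, a preinjective has finitely many successors. If $M$ is not preinjective, then for every $n$ some indecomposable injective $I$ satisfies $\operatorname{Hom}(M,\tau^nI)\cong\operatorname{Hom}(\tau^{-n}M,I)\neq0$.

**Lemma 1.** *The functor $\Phi$ is full, and $\mathbf 1_Q$ is preinjective if and only if $\mathbf 1_{Q'}$ is.*

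*Proof.* Decompose the chain $V_{c_k}\to\cdots\to V_{c_0}\to V_y\oplus V_z$ into intervals. This writes $V$ as the direct sum of a representation supported on the $c_i$ and one in which all maps $V_{c_i}\to V_y\oplus V_z$ are injective. Dually, each representation of $Q'$ is the direct sum of one supported on the $c_i$ and one in which all maps $V_y\oplus V_z\to V_{c_i}$ are surjective.

The functor $\Phi$ kills representations of the first kind. It is an equivalence between those of the second kind, since both are described by a chain of subspaces of $V_y\oplus V_z$ together with the data away from the $c_i$. Hence $\Phi$ is full. On each side only finitely many indecomposables are of the first kind, and $\Phi\mathbf 1=\mathbf 1$. The criterion above gives the last assertion. ∎

### 2.3. Flipping types I–VI to rooted trees

Let $Q=(s^k,uT,wT')$ have centre $c=c_0$ and first arm $c_k\to\cdots\to c_0$. Let $u=[p,a]$ end at the vertex $t$. After any sequence of flips, each vertex carries a functor of $V\in\operatorname{rep}Q$. We label vertices by these functors.

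A flip with $k=0$ replaces $sq$ by $qs$ inside an arm. Repeating it *sorts* $u$ into $q^as^p$ and produces
$$V_c=U_0\to U_1\to\cdots\to U_a=X_0\leftarrow X_1\leftarrow\cdots\leftarrow X_p=V_t.$$
Here $U_i$ is the colimit over the segment from $c$ to the head of the $i$th $q$. Likewise $X_j$ is the colimit over the segment from the tail of the $j$th $s$ to $t$, and $X_0$ is the colimit over the whole arm. This follows by induction, since each flip glues the colimits over two overlapping segments.

**Type I.** We may take $w$ empty. Sorting $u$ gives a rooted tree with root $X_0$.

In the other types $w$ contains exactly one $q$, and sorting it gives
$$V_c\to W=Y_0\leftarrow Y_1\leftarrow\cdots\leftarrow Y_m.$$
For a functor $M$ equipped with a map $W\to M$, put
$$U_i*_lM=U_i\sqcup_{V_{c_l}}M,\qquad M^{(j)}=W\sqcup_{Y_j}M.$$
The first pushout uses $V_{c_l}\to V_c\to W\to M$, and it receives a map from $W$ through $M$. The second receives a map from $W$ through its first factor. We abbreviate
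$$*=*_1,\qquad M'=M^{(1)},\qquad P_r=U_r*_0W,$$
so that $P_0=W$. Write $\mathbf X$ for the string $\leftarrow X_0\leftarrow\cdots\leftarrow X_p$, and define $\mathbf Y$ similarly.

We now flip repeatedly at $c$, sorting after each flip. We display the centre followed by the three arms, read outwards. The trees $T,T'$ never change, and all identifications follow by pasting pushout squares.

Flipping along $s^k$ gives **stage 1**:
$$U_1*_kW\quad\left\{\begin{array}{l}
\to U_1*_{k-1}W\to\cdots\to U_1*_0W\\
\mathbf Y\\
\to U_2*_kW\to\cdots\to U_a*_kW\ \mathbf X.
\end{array}\right.$$

**Type II.** Stage 1 is a rooted tree.

**Type III.** Flip repeatedly along the short inward arm. By induction, stage $r\le a$ is
$$U_r*P_{r-1}\quad\left\{\begin{array}{l}
\to P_r\\
\leftarrow P_{r-1}\\
\to U_{r+1}*P_{r-1}\to\cdots\to U_a*P_{r-1}\leftarrow\cdots\leftarrow U_a*P_0\ \mathbf X.
\end{array}\right.$$
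At stage $a$, the functor $U_a*P_{a-1}$ is the centre and the tree is rooted.

**Type IV.** Flipping stage 1 along $\mathbf Y$ gives a rooted tree. The path from $X_0$ to its root is
$$X_0\to U_2*W\to U_2*P_1^{(m)}\to\cdots\to U_2*P_1^{(0)}\to P_2.$$

**Type V.** Flipping stage 1 along $\mathbf Y$ gives
$$O=U_2*_2(U_1*W)\quad\left\{\begin{array}{l}
\to L_1=U_2*W\\
\to L_2=U_2*_2P_1\leftarrow P_1\\
\leftarrow U_2*_2W\ \mathbf X.
\end{array}\right. \tag{2.3}$$

**Type VI.** Flipping stage 1 along $\mathbf Y$ gives
$$U_2*P_1'\quad\left\{\begin{array}{l}
\leftarrow P_1\\
\to U_2*P_1\to P_2\\
\to U_3*P_1'\leftarrow U_3*W\ \mathbf X.
\end{array}\right.$$
Flipping this along its first arm gives
$$O=U_3*(U_2*P_1)'\quad\left\{\begin{array}{l}
\to L_1=U_3*P_1\\
\to L_2=U_3*P_2'\leftarrow P_2\\
\leftarrow U_3*P_1'\leftarrow U_3*W\ \mathbf X.
\end{array}\right. \tag{2.4}$$

Finally, flip (2.3) or (2.4) along its third arm. The result is a rooted tree. Put $\Theta_j=L_1\sqcup_{X_j}L_2$. Both $L_1$ and $L_2$ map to $\Theta_p$, and the path from there to the root is
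$$\begin{array}{ll}
\text{V:}&\Theta_p\to\cdots\to\Theta_0\to U_2*P_1\to P_2,\\
\text{VI:}&\Theta_p\to\cdots\to\Theta_0\to U_3*(P_1\sqcup_{Y_1}P_2)\to U_3*P_2\to P_3.
\end{array}$$
In the last line, $W$ maps to $P_1\sqcup_{Y_1}P_2$ through $P_1$.

## 3. Equivalence of conditions (2), (3) and (4)

### (3) implies (4)

On a rooted tree, $\mathbf 1$ is injective. Apply §2.3, Lemma 1 and duality.

### (4) implies (2)

Every connected minor of a tree is obtained by contractions. Putting identity maps on the contracted arrows is a fully faithful functor preserving $\mathbf 1$. By the criterion in §2.2, preinjectivity of $\mathbf 1$ passes to connected minors. Dually, so does preprojectivity. It therefore suffices to show that $\mathbf 1$ is neither preinjective nor preprojective on each $F_i$.

The quivers $F_1,\dots,F_7$ are Euclidean stars. Suppose the arms have lengths $p_i-1$ and contain $q_i$ letters $q$, and let $\delta$ be the null root. The Euler form gives
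$$\langle\delta,\underline{\dim}\,\mathbf 1\rangle=\delta_c\Big(1-\sum_i q_i/p_i\Big).$$
This vanishes in each case, so $\mathbf 1$ has defect zero and is regular [DR].

Flipping and sorting $F_8$ gives $(q,qs,s\mathsf F)$, which has the minor $F_1$. Flipping $F_9$ gives $(qq,s,sq\mathsf F)$, which has the minor $F_8$. Sorting and flipping $F_{10}$ gives $(q,ss,sqq\mathsf F)$, which has the minor $F_9$. Thus $\mathbf 1$ is not preinjective on $F_8,F_9,F_{10}$. Each of them also has the Euclidean minor $(s,s,s,q)$, on which $\mathbf 1$ is injective and hence not preprojective.

### (2) implies (3)

Since the loop is forbidden, $Q$ is a tree. A tree with at most two leaves has type I.

**Three leaves.** If two arms contain no $q$, or two contain no $s$, then $Q$ or $Q^{\rm op}$ has type I. Assume otherwise. By $F_2$, some arm uses only one letter. Up to opposites, therefore, $Q=(s^k,u,w)$, where $u$ and $w$ contain $a\ge b\ge1$ letters $q$ respectively, and at least one of them contains an $s$.

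If $b\ge2$, then $F_4$ forces one of $u,w$ to be a power of $q$, and $F_3$ forces $k=1$. Then $Q^{\rm op}$ has the same form with $b=1$. So assume $b=1$. The case $a=1$ is type II. Let $a\ge2$.

* Suppose $k=1$. If $w=q$ we have type III, and if $a=2$ we have type IV. Otherwise $F_5^{\rm op}$ forces $w=[1,1]$. If $a=3$ we have type VI. If $a\ge4$, then $F_7$ forces $u=q^a$, so $Q^{\rm op}$ has type II.
* Suppose $k\ge2$. Then $F_3$ forces $w=q$, so $u$ contains an $s$, and $F_5$ forces $k=2$. If $a=2$ we have type V. If $a\ge3$, then $F_6$ forces $u$ to contain exactly one $s$, so $Q^{\rm op}$ has type IV.

**At least four leaves.** By $F_1$, after passing to the opposite if necessary, at most one leaf is a sink. So at least three leaves are sources. Excluding $F_1$ also gives:

> (†) If two arrows point away from each other, the component between them contains at most one source leaf of $Q$.

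Let $H$ be the subtree spanned by the sinks of $Q$. Its leaves are sinks, and every arrow outside $H$ points towards $H$.

Suppose $H$ has at least three leaves, and consider the rooted trees attached at three of them. By (†), any two of these trees together contain all but at most one source leaf of $Q$. Hence each contains exactly one. This gives the forbidden minor $(qs,qs,qs)$.

So $H$ is a point or a path. By (†), what is attached to its interior is either nothing or a single directed path. If nothing is attached, $Q$ has type I. Otherwise $Q=(s^k,uT,wT')$ with $k\ge1$, where $u,w$ end in $q$ and contain $a\ge b\ge1$ letters $q$. At least one of $T,T'$ has two sources, and so contracts to $\mathsf F$.

If $a=1$ we have type II. Let $a\ge2$. By $F_8$, the tree $T'$ is a directed path, which we absorb into $w$. Thus $T$ contracts to $\mathsf F$. Now $F_8$ forces $b=1$, and $F_9$ forces $k=1$. Either $w=q$, giving type III, or $F_{10}$ forces $a=2$, giving type IV. ∎

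## 4. Condition (1) implies (2)

By closure under minors and opposites, it suffices to show that the loop and the $F_i$ do not have finite multiplicative type. We extend the monodromy argument of [K2, §6].

Consider pairs $(v,\lambda)\in V_c\times V_c^*$. Say that two pairs are *linked* along a closed walk $\omega$ if they are the first and last of a sequence of pairs, one at each position of $\omega$, with the following property: for every traversed arrow $\alpha\colon x\to y$, the pairs at its two ends satisfy $V_\alpha v_x=v_y$ and $\lambda_yV_\alpha=\lambda_x$.

**Lemma 2.** *Fix a closed walk $\omega$. Suppose that for every nonzero $\theta$ in a separable closure of $\Bbbk$ there is a representation over $\Bbbk(\theta)$ in which some $(v,\lambda)$ with $\lambda(v)=1$ is linked along $\omega$ to $(\theta v,\theta^{-1}\lambda)$. Then $Q$ does not have finite multiplicative type.*

*Proof.* We use the following theorem of [K1]. On a connected quiver, take the image of the maximal subrepresentation with surjective arrows in the maximal quotient with injective arrows. The resulting functor $\mathscr R$ preserves direct sums and tensor products, and all arrows of $\mathscr RV$ are invertible. By its definition, $\mathscr R$ fixes representations with invertible arrows.

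Extend scalars to $\overline\Bbbk$, pull back to the cycle defined by $\omega$, apply $\mathscr R$, and take the multiset of eigenvalues of the monodromy around the cycle. This defines a ring homomorphism
$$R(Q)\to\mathbb Z[\overline\Bbbk^{\,\times}].$$
The target is reduced. If $R(Q)_{\rm red}$ were a finitely generated $\mathbb Z$-module, only finitely many eigenvalues could occur.

In the given representation, the linking vectors span a subrepresentation of the pullback with one-dimensional spaces, invertible arrows and monodromy $\theta$. The covectors give a retraction onto it. Restricting scalars to $\Bbbk$ and extending to $\overline\Bbbk$ retains this direct summand, by separability. So every $\theta$ occurs, and there are infinitely many. ∎

The lemma applies immediately to the loop. For the $F_i$ we specify representations by their $s$-spaces and $q$-spaces in $V_c$, placing the subquotients $I_j/K_i$ along each arm. An arm $q^a\mathsf F$ has two $s$-spaces, each containing $K_a$. Walking along an arm and back gives two reversible moves between linked pairs.

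* **(M1)** If $v$ lies in all $s$-spaces of the arm and $\lambda$ kills its $q$-space $K_i$, add an element of $K_i$ to $v$. For an arm $q^a\mathsf F$, no condition on $v$ is needed.
* **(M2)** If $\lambda$ kills all $q$-spaces of the arm and $v$ lies in its $s$-space $I$, add an element of $I^\perp$ to $\lambda$.

Both moves are valid for every ordering of the letters of the arm.

For $F_2$, take a basis $e_1,e_2,e_3$ and put $e_4=\theta e_1$. Give arm $i$ the flag $\langle e_{i+1}-e_i\rangle\subset\langle e_i,e_{i+1}\rangle$. Applying (M1) and (M2) on each arm in turn links
$$(e_1,(1,1,\theta)),\quad (e_2,(1,1,1)),\quad (e_3,(\theta^{-1},1,1)),\quad (\theta e_1,(\theta^{-1},\theta^{-1},1)).$$

In the remaining cases $V_c$ has a basis $v,v',e_1,\dots,e_n$. Put
$$\lambda=(1,1,0,\dots,0),\quad \lambda'=(1,\theta,0,\dots,0),\quad d=v'-v,\quad d'=v'-\theta v.$$
We shall link, in order,
$$(v,\lambda),\quad(v',\lambda),\quad(v',\theta^{-1}\lambda'),\quad(\theta v,\theta^{-1}\lambda'),\quad(\theta v,\theta^{-1}\lambda). \tag{4.1}$$

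For $F_1$, take $n=0$, the $s$-spaces $\langle v\rangle,\langle v'\rangle$ and the $q$-spaces $\langle d\rangle,\langle d'\rangle$. Each step of (4.1) is then a single move.

For the other quivers, the first arm has $s$-spaces $A_l$. The second has $q$-spaces $B_i$ and possibly an $s$-space $D$. On the third, $K_i$ is spanned by the first $i$ vectors in the last column below. For $F_8$ and $F_9$, omit the smallest $A_l$.

| | $n$ | First arm | Second arm | Third arm |
|---|---|---|---|---|
| $F_3,F_8$ | 1 | $A_2=\langle v\rangle$, $A_1=\langle v,v'\rangle$ | $B_1=\langle e_1\rangle$, $B_2=\langle e_1,d\rangle$ | $d'+e_1$ |
| $F_4$ | 2 | $A_1=\langle v,v'\rangle$ | $B_1=\langle e_1\rangle$, $B_2=\langle e_1,d+e_2\rangle$, $D=B_2+\langle v\rangle$ | $e_2,\ d'+e_1$ |
| $F_5,F_9$ | 2 | $A_3=\langle v\rangle$, $A_2=\langle v,v'\rangle$, $A_1=\langle v,v',e_1\rangle$ | $B_1=\langle e_1,e_2\rangle$ | $d+e_2,\ d'+e_1$ |
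| $F_6$ | 4 | $A_2=\langle v,v'+e_1\rangle$, $A_1=\langle v,v',e_1,e_2+e_4\rangle$ | $B_1=\langle e_1,e_2,e_3\rangle$ | $e_4,\ d+e_3,\ d'+e_2$ |
| $F_7$ | 4 | $A_1=\langle v,v',e_1+e_4\rangle$ | $B_1=\langle e_1,e_2\rangle$, $D=B_1+\langle v,v'+e_3\rangle$ | $e_3,\ e_4,\ d+e_2,\ d'+e_1$ |
| $F_{10}$ | 3 | $A_1=\langle v,v',e_1+e_3\rangle$ | $B_1=\langle e_1,e_2\rangle$, $D=B_1+\langle v,v'\rangle$ | $e_3,\ d+e_2,\ d'+e_1$ |

Let $K$ be the largest $K_i$, and put $C=K+\langle v\rangle$ and $C'=K+\langle v'\rangle$. The $s$-spaces of the third arm are $C,C'$ for $F_8,F_9,F_{10}$, and $C'\subset C+C'$ for $F_6$. In the other cases the only $s$-space is $C'$. Direct calculation gives:

| | $\langle v\rangle$ | $\langle v'\rangle$ | $\ker\lambda$ | $\ker\lambda'$ |
|---|---|---|---|---|
| $F_3$ | $A_2$ | $A_1\cap C'$ | $B_2$ | $B_1+K_1$ |
| $F_4$ | $A_1\cap D$ | $A_1\cap C'$ | $B_2+K_1$ | $B_1+K_2$ |
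| $F_5$ | $A_3$ | $A_2\cap C'$ | $B_1+K_1$ | $B_1+A_1\cap K$ |
| $F_6$ | $A_2\cap(C+C')$ | $A_1\cap(A_2+B_1)\cap C'$ | $B_1+K_2$ | $B_1+K_1+A_1\cap K$ |
| $F_7$ | $A_1\cap D$ | $A_1\cap(D+K_1)\cap C'$ | $B_1+K_3$ | $B_1+K_2+A_1\cap K$ |
| $F_8$ | $A_1\cap C$ | $A_1\cap C'$ | $B_2$ | $B_1+K_1$ |
| $F_9$ | $A_2\cap C$ | $A_2\cap C'$ | $B_1+K_1$ | $B_1+A_1\cap K$ |
| $F_{10}$ | $A_1\cap D\cap C$ | $A_1\cap D\cap C'$ | $B_1+K_2$ | $B_1+K_1+A_1\cap K$ |

In every row $v,v'\in A_1$. Moreover, $v$ satisfies the vector condition of (M1) on the second arm, and $v'$ satisfies it on the third. The covector $\lambda$ kills every $B_i$, and $\lambda'$ kills $A_1\cap K$.

*Steps of (4.1) that change the vector.* Let $\nu$ be the covector and $\xi v,v'$ the two vectors. Using the expression for $\ker\nu$ in the table, write $v'-\xi v=b+k+a$. Here $b\in B_i$ and $k\in K_j$, and $a\in A_1\cap K$ occurs only if that term is listed.

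By (M1), move $\xi v$ to $\xi v+b$. If $a$ occurs, start at $(v',\nu)$ and use (M2) to add an element of $A_1^\perp$ so that the covector kills $K$. Subtract $a$ by (M1), and restore $\nu$ by (M2). Finally subtract $k$ by (M1). Both pairs are now linked to $(\xi v+b,\nu)$.

*Steps that change the covector.* The vector $x$ spans a line $A_l\cap S\cap S'$. Here $S'$ is $V_c$ or an $s$-space of the third arm, and $S$ is one of $V_c$, $D$, $D+K_1$, $A_2+B_1$. So the difference of the two covectors lies in $A_l^\perp+S^\perp+S'^\perp$.

We can add any element of $S^\perp$ to the multiple of $\lambda$. For $S=D$ this is (M2). For $S=D+K_1$ or $S=A_2+B_1$, first move $x=v'$ into $D$ or $A_2$ by (M1), then apply (M2), and move back.

We can add any element of $S'^\perp$ to the multiple of $\lambda'$. To do so, add an element of $A_1^\perp$ so that the covector kills $K$, apply (M2) on the third arm, and subtract that element again. The remaining difference lies in $A_l^\perp$, and one more move (M2) removes it.

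The walk used does not depend on $\theta$, so Lemma 2 applies. ∎

## 5. A splitting criterion

Fix a representation $V\ne0$. Say that $E$ *splits* $V$ if $E$ is reduced, $r_E(V)\ne0$, and $E^{\oplus r_E(V)^n}$ is a direct summand of $V^{\otimes n}$ for all large $n$. The complement is then killed by $r_E$.

### 5.1. Good subfunctors

A *colax functor* is a linear functor $M$ from $\operatorname{rep}Q$ to finite dimensional vector spaces, with natural coassociative maps
$$\mu\colon M(G\otimes G')\to M(G)\otimes M(G').$$
Morphisms of colax functors are required to commute with $\mu$. The evaluation functors $\operatorname{ev}_x$ are colax, and so are pushouts of colax functors. Thus all diagrams in §2.3 are diagrams of colax functors.

A subfunctor $Z\subseteq M$ is *closed* if $\mu Z(G\otimes G')\subseteq Z(G)\otimes Z(G')$ for all $G,G'$. Sums, intersections and images of closed subfunctors are closed.

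Let $\mathcal J_n$ consist of the direct summands of the representations $V^{\otimes n}\otimes G$, with $G$ arbitrary. Call a closed subfunctor $Z$

* *negligible* if it vanishes on some $\mathcal J_n$;
* *good* if it is not negligible and, for some $n$, the map $\mu$ is injective on $Z(G\otimes G')$ for all $G,G'\in\mathcal J_n$.

A closed subfunctor of a good functor is good or negligible. If $Z$ is good, with $n$ as in the definition, then
$$Z(V^{\otimes m})\neq0\quad\text{for all }m\ge n, \tag{5.1}$$
since otherwise $Z$ would vanish on $\mathcal J_{m+n}$.

The space $\bigoplus_{n\ge1}M(V^{\otimes n})^*$ is an associative ring without unit. The annihilator $Z^\perp$ of a closed subfunctor is a two-sided ideal in it. Write $Z\preceq Z'$ if some power of $Z'^\perp$ lies in $Z^\perp$. This is a preorder extending inclusion.

Sums, intersections and images of subfunctors correspond to intersections, sums and preimages of ideals. Hence these operations preserve $\preceq$. The inclusion of ideals $((\mathfrak a+\mathfrak b)\cap(\mathfrak a+\mathfrak c))^2\subseteq\mathfrak a+\mathfrak b\cap\mathfrak c$ gives
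$$Z\cap(Z'+Z'')\preceq Z\cap Z'+Z\cap Z''. \tag{5.2}$$
Also,
$$\text{if $Z\preceq Z'$ and $Z'$ is negligible, then $Z$ is not good.} \tag{5.3}$$
Indeed, suppose $(Z'^\perp)^r\subseteq Z^\perp$. For large $m$, the iterated map $Z(V^{\otimes mr})\to M(V^{\otimes m})^{\otimes r}$ is zero. If $Z$ were good, it would also be injective, contradicting (5.1).

### 5.2. The criterion

Call a vertex $x$ of a tree $Q'$ *rooted* if every other vertex having a directed path to $x$ has exactly one outgoing arrow in $Q'$.

**Proposition 3.** *Let $\Phi\colon\operatorname{rep}Q\to\operatorname{rep}Q'$ be a composite of flips, and let $x$ be a rooted vertex of $Q'$. Suppose $\Phi_x$ has a good subfunctor $Z$ whose image along each arrow leaving $x$ is negligible. Then $V$ is split by a member of a finite set depending only on $\Phi$ and $x$.*

*Proof.* **Step 1: finitely many test objects.** The following is a version of Kinser's construction of reduced representations, without the reduction to antichains.

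For each vertex $z$ having a path to $x$, let $\Lambda_z$ be the set of all subsets of $\coprod_{y\to z}\Lambda_y$. These finite sets are defined recursively, starting at the sources.

For $\beta\in\Lambda_z$, let $E_\beta$ be $\bigoplus_{\gamma\in\beta}E_\gamma$ with a copy of $\Bbbk$ added at $z$. The one-dimensional root space of each $E_\gamma$ maps identically to this copy. Define closed subfunctors of $\Phi_z$ by
$$Z_\beta=\bigcap_{\alpha\colon y\to z}\ \bigcap_{\gamma\in\beta\cap\Lambda_y}\alpha(Z_\gamma),\qquad
C_\beta=\sum_{\alpha\colon y\to z}\alpha\Big(\bigcap_{\gamma\in\beta\cap\Lambda_y}C_\gamma\Big).$$
An empty intersection means the whole functor. Note that $Z_{\beta\cup\beta'}=Z_\beta\cap Z_{\beta'}$.

On the subquiver of vertices having a path to $z$, induction gives the following for every $G$.

(i) Each vector of $Z_\beta(G)$ is the image of $1\in(E_\beta)_z$ under a morphism $E_\beta\to\Phi G$.

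(ii) Each functional $\lambda$ on $\Phi_z(G)$ killing $C_\beta(G)$ is the component at $z$ of a morphism $\Phi G\to E_\beta$.

For (i), choose a preimage in each $Z_\gamma(G)$. For (ii), write $\lambda\alpha=\sum_\gamma\lambda_\gamma$ with $\lambda_\gamma$ killing $C_\gamma(G)$.

We also claim that
$$C_\beta\preceq\sum_{\beta'\not\subseteq\beta}Z_{\beta'}. \tag{5.4}$$
For an arrow $\alpha\colon y\to z$, induction and (5.2) give
$$\bigcap_{\gamma\in\beta\cap\Lambda_y}C_\gamma
\ \preceq\ \bigcap_{\gamma\in\beta\cap\Lambda_y}\ \sum_{\gamma'\not\subseteq\gamma}Z_{\gamma'}
\ \preceq\ \sum_{\epsilon\in\Lambda_y\setminus\beta}Z_\epsilon.$$
The last step holds because distributing produces terms $Z_\epsilon$ with $\epsilon$ contained in none of the sets $\gamma$. Since $\alpha(Z_\epsilon)=Z_{\{\epsilon\}}$, applying $\alpha$ and summing proves (5.4).

**Step 2: splitting.** Choose $\beta\in\Lambda_x$ maximal under inclusion such that $Z\cap Z_\beta$ is good. Such a $\beta$ exists because $Z_\varnothing=\Phi_x$. Replace $Z$ by $Z\cap Z_\beta$. By (5.2) and (5.4),
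$$Z\cap C_\beta\preceq\sum_{\beta'\not\subseteq\beta}Z\cap Z_{\beta\cup\beta'}.$$
The right side is negligible by maximality. So $Z\cap C_\beta$ is negligible by (5.3).

Fix $n$ large and let $G\in\mathcal J_n$. Then $Z(G)$ lies in $Z_\beta(G)$, meets $C_\beta(G)$ trivially, and is killed by the arrows leaving $x$. Since $x$ is rooted, (i) and (ii) give morphisms in $\operatorname{rep}Q'$
$$E_\beta\otimes_\Bbbk Z(G)\longrightarrow\Phi G\longrightarrow E_\beta\otimes_\Bbbk Z(G).$$
At $x$, the first is the inclusion of $Z(G)$ and the composite is the identity.

Let $E^\circ$ be the indecomposable summand of $E_\beta$ that is nonzero at $x$. Evaluation at $x$ is the residue map of the local ring $\operatorname{End}E^\circ$. Hence the composite induces an automorphism of $E^\circ\otimes Z(G)$. Thus $\Phi G$ has a direct summand $E^\circ\otimes Z(G)$ whose space at $x$ is $Z(G)$.

By Lemma 1, $\operatorname{End}G\to\operatorname{End}\Phi G$ is surjective, so the corresponding idempotent lifts. Fullness also implies that $\Phi$ sends the indecomposables it does not kill to pairwise non-isomorphic indecomposables. By (5.1), there is therefore a unique indecomposable $E$ with $\Phi E\cong E^\circ$, and
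$$G\cong E^{\oplus\dim Z(G)}\oplus G_0,\qquad Z(G_0)=0\qquad(G\in\mathcal J_n). \tag{5.5}$$
There are at most $|\Lambda_x|$ possibilities for $E$.

**Step 3: $E$ is reduced.** Put $\zeta=\dim Z$. By (5.1) and (5.5), we have $E\in\mathcal J_n$ and $\zeta(E)=1$. On $\mathcal J_n$, the function $\zeta$ is the multiplicity of $E$.

Goodness gives $\zeta(G\otimes G')\le\zeta(G)\zeta(G')$ on $\mathcal J_n$. So (5.5) gives
$$\zeta(G\otimes G')=\zeta(G)\zeta(G')\zeta(E\otimes E).$$
Since $\zeta(V^{\otimes2n})\neq0$, we get $\zeta(E\otimes E)=1$. Thus $\zeta$ is multiplicative on $\mathcal J_n$.

For arbitrary $G,G'$ we have $r_E(G)=\zeta(E\otimes G)$, and hence
$$r_E(G)r_E(G')=\zeta(E\otimes E\otimes G\otimes G')=r_E(G\otimes G').$$
Also $r_E=\zeta$ on $\mathcal J_n$. So $E$ is reduced, and (5.5) shows that it splits $V$. ∎

### 5.3. Moving a good subfunctor

For subfunctors $N,N'\subseteq\operatorname{ev}_t$, write $N\lessdot N'$ if there are a walk $\omega$ from some vertex $z$ to $t$ and an arrow $\alpha$ with tail $z$ such that, in every representation,
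$$\omega(0)\subseteq N,\qquad N'=\omega(\ker\alpha).$$
This relation persists if $N$ is enlarged.

**Lemma 4.** *Let $\operatorname{ev}_t\xrightarrow{\pi}M\xrightarrow{\phi}M'$ be morphisms of colax functors with $\ker\pi\lessdot\ker\phi\pi$. Let $Z\subseteq\operatorname{im}\pi$ be good. Then either $\phi(Z)$ contains a good subfunctor, or $Z$ contains a good subfunctor with negligible image under $\phi$.*

*Proof.* Take $\omega,\alpha$ as above, with $\omega$ of length $\ell$, and put $\Delta(G)=\pi(\omega(G_z))$. Then $\ker\phi\cap\operatorname{im}\pi\subseteq\Delta$.

Pull $G$ back along $\omega$ extended by $\alpha$, and decompose it into intervals. This gives a basis of $G_t$. Assign to each basis vector the length of its interval, between $0$ and $\ell+1$.

The space $\omega(0)$ is spanned by some of the vectors of length less than $\ell$. Modulo $\omega(0)$, the space $\omega(G_z)$ is spanned by the vectors of length at least $\ell$, and $\omega(\ker\alpha)$ by those of length exactly $\ell$. Hence the vectors of length at least $\ell$ span $\Delta(G)$, and those of length $\ell+1$ give a basis of $\phi\Delta(G)$.

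The tensor product of two such bases is such a basis for $G\otimes G'$, and the length of a product is the minimum of the two lengths. It follows that $\Delta$ is closed and that $\mu$ is always injective on $\phi\Delta(G\otimes G')$.

If $Z\cap\Delta$ is negligible, then $\phi$ is injective on $Z(G)$ for all $G$ in some $\mathcal J_n$, so $\phi(Z)$ is good. Otherwise $Z\cap\Delta$ is good. Its image is a closed subfunctor of $\phi\Delta$, and so is good or negligible. ∎

## 6. Proof of Theorem B

### 6.1. Checking the hypothesis of Lemma 4

We use the notation of §2.3.

**Lemma 5.** *The condition $\ker(\operatorname{ev}_t\to M)\lessdot\ker(\operatorname{ev}_t\to M')$ holds for each of the following arrows $M\to M'$:*

* *in types I–IV, the arrows on the path from $X_p$ to the root of the final tree;*
* *in types V and VI, the arrows on the paths from $X_p$ through $O$ to $L_1$ and $L_2$, and on the path from $L_1$ to the root of the final tree.*

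*Proof.* For $X_j\to X_{j-1}$, let $\alpha$ be the $j$th $s$ of $u$, and let $\omega$ be the walk from its tail to $t$. By (C1), the two kernels are $\omega(0)$ and $\omega(\ker\alpha)$. This settles these arrows, and hence type I.

In the other types, denote the subspaces of $V_c$ as follows. The first arm gives $A_l$, with $A_0=V_c$. The arm $u$ gives $K_i$ and $I_j$. The arm $w$ gives a $q$-space $B$ and $s$-spaces $D_j$. Let $\rho$ be the walk from $c$ to $t$.

**The kernels.** For a pushout $L\sqcup_\Pi R$, the kernel on $L$ is the image of $\ker(\Pi\to R)$. The kernel on $\Pi$ is $\ker(\Pi\to L)+\ker(\Pi\to R)$. Together with (C2), this shows that $\ker(W\to M)$ is the image of a subspace $N(M)\subseteq V_c$, where
$$N(P_r)=B+K_r,\qquad N(U_i*_lM)=N(M)+A_l\cap K_i,$$
$$N(M^{(j)})=D_j\cap N(M),\qquad N(P_1\sqcup_{Y_1}P_2)=B+K_1+D_1\cap K_2.$$
By (C1),
$$\ker(\operatorname{ev}_t\to U_a*_lM)=\rho(A_l\cap N(M)).$$

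For any closed walk $f$ at $c$, the definitions of $K_i$ and $B$ give
$$\rho f(K_{i-1})\lessdot\rho f(K_i),\qquad \rho f(0)\lessdot\rho f(B). \tag{6.1}$$
Kernels increase along each path. It therefore suffices to express each kernel as a right side of (6.1) whose left side lies in an earlier kernel.

Let $\kappa_r$ be the closed walk to the head of the $r$th $q$ of $u$ and back, with $\kappa_0$ trivial. Suppose $N\mapsto S\cap N$ is the action of a closed walk, and put $f(N)=S\cap\kappa_r(N)$. By (2.1) and (2.2), $\rho f(N)=\rho(S\cap(N+K_r))$. Hence
$$\rho(0)\lessdot\rho(S\cap(B+K_r)). \tag{6.2}$$
Now $\rho(0)$ is the kernel at $X_0$. Taking $S=A_l$ therefore handles every target of the form $U_a*_lP_r$, including $U_a*_lW$ and $P_a$. This settles types II and III.

**Type IV.** The remaining kernels are $\rho(A_1\cap D_j\cap(B+K_1))$. If $j=0$, or if the $j$th $s$ of $w$ precedes its $q$, use (6.2) with $S=A_1\cap D_j$.

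Otherwise $f(N)=A_1\cap(N\cap D_j+B)$ is the action of a closed walk. The kernel is $\rho f(K_1)$, and $\rho f(0)$ is the kernel at $U_2*W$.

**Types V and VI.** Use the closed walks $\eta(N)=N\cap D_m+B$ and $h(N)=A_k\cap\eta(N)$. Apart from the $\Theta_j$, the remaining targets are listed below. In each row the kernel is $\rho f(K_i)$.

| Type | Target | $f(N)$ | $i$ | $\rho f(K_{i-1})$ is the kernel at |
|---|---|---|---|---|
| V | $O$ | $h(A_1\cap N)$ | 1 | $U_2*_2W$ |
| VI | $U_3*P_1'$ | $h(N)$ | 1 | $U_3*W$ |
| VI | $O$ | $h\kappa_1(A_1\cap N)$ | 2 | $U_3*P_1'$ |
| VI | $L_2$ | $h(N)$ | 2 | $U_3*P_1'$ |
| VI | $U_3*(P_1\sqcup_{Y_1}P_2)$ | $A_1\cap\kappa_1\eta(N)$ | 2 | $L_1$ |

In both types, the kernels of $X_0\to L_1$ and $X_0\to L_2$ are the images of
$$N_1=A_1\cap(B+K_{a-2}),\qquad N_2=h(K_{a-1}).$$
By (C1) and (C2), the kernel at $\Theta_j$ is $\rho(I_j\cap N_1+I_j\cap N_2)$.

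Choose a closed walk $e(N)=N\cap I_j+K_i$ as in (2.1), and put
$$f(N)=A_1\cap\kappa_{a-2}\,\eta\big(A_1\cap eh(N)\big).$$
Set $H=I_j\cap h(N)$ and $H'=A_1\cap D_m\cap K_i$. Since $H\subseteq A_1\cap D_m$, the modular law gives $\eta(A_1\cap eh(N))=H+H'+B$. Using (2.2) and the modular law again,
$$\rho f(N)=\rho(H+H'+N_1)=\rho\big(I_j\cap h(N)+I_j\cap N_1\big).$$
For $N=K_{a-1}$ this is the kernel at $\Theta_j$. For $N=K_{a-2}$ we have $h(N)\subseteq N_1$, so it equals $\rho(N_1)$, the kernel at $L_1$. ∎

### 6.2. Every representation splits

**Proposition 6.** *If $Q$ satisfies (3), there is a finite set $\mathcal E_0$ of reduced representations such that every $V\ne0$ is split by a member of $\mathcal E_0$.*

*Proof.* We use induction on the number of vertices. By §3, condition (3) passes to connected subquivers. By duality, we may assume that $Q$ has type I–VI.

If $V_t=0$, then $V$ and its tensor powers are the direct sums of their restrictions to the components of $Q\setminus\{t\}$. Apply induction to a nonzero restriction. Extension by zero preserves reducedness.

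If $V_t\ne0$, then $X_p=\operatorname{ev}_t$ is good. In types I–IV, apply Lemmas 4 and 5 successively along the path to the root. Either we find a good subfunctor with negligible image at the next vertex, or we reach the root with a good subfunctor. Proposition 3 applies in both cases.

In types V and VI, proceed in the same way along the inward arm of (2.3) or (2.4). Its vertices, including $O$, are rooted. So we may assume that we reach $O$ with a good subfunctor. Apply Lemma 4 to $O\to L_1$. If this gives a good subfunctor of $L_1$, continue towards the root of the final tree as before.

Otherwise we obtain a good $Z\subseteq O$ with negligible image in $L_1$. Apply Lemma 4 to $Z$ and $O\to L_2$. There are two possibilities.

* Some good subfunctor of $Z$ has negligible image in $L_2$ as well. Apply Proposition 3 at $O$.
* The image of $Z$ in $L_2$ contains a good subfunctor. Since $Z$ lies in the image of $X_p$, its images in $\Theta_p$ through $L_1$ and $L_2$ agree. So this good subfunctor has negligible image in $\Theta_p$. Apply Proposition 3 at $L_2$ in the final tree.

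Only finitely many pairs $(\Phi,x)$ have been used. ∎

### 6.3. The ring

Let $E,E'$ be reduced. If $r_{E'}(V)\neq0$, then $E'$ is a summand of $E'\otimes V$. Therefore $E\le E'$ and $r_{E'}(V)\ne0$ imply $r_E(V)\ne0$. In particular, $\le$ is transitive.

Suppose $E\le E'\le E$ with $E\not\cong E'$. Then $E\otimes E'$ has the summand $E^{\oplus r_E(E')}\oplus E'$. Applying $r_E$ gives $r_E(E')\ge2r_E(E')>0$, a contradiction. So $\le$ is a partial order.

Put $\Sigma(V)=\{E\in\mathcal E_0:r_E(V)\neq0\}$. This set is nonempty when $V\ne0$.

**Every maximal $E\in\Sigma(V)$ splits $V$.** We use induction on $|\Sigma(V)|$. By Proposition 6, some $E'\in\mathcal E_0$ splits $V$, so for large $n$,
$$V^{\otimes n}\cong E'^{\oplus r_{E'}(V)^n}\oplus V_n,\qquad \Sigma(V_n)\subsetneq\Sigma(V).$$
If $E'=E$ we are done. Otherwise $r_E(E')=0$ by maximality, so $r_E(V_n)=r_E(V)^n$. By induction, $E$ splits $V_n$. Hence some $V^{\otimes N}$ contains $r_E(V)^N$ copies of $E$. The same holds for all larger $N$, because $E\otimes V$ contains $r_E(V)$ copies of $E$.

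**Every ring homomorphism $\chi$ from $R(Q)$ to a field is induced by some $r_E$ with $E\in\mathcal E_0$.** Choose $V$ with $\chi(V)\ne0$ and $\Sigma(V)$ minimal, and let $E$ be maximal in $\Sigma(V)$. Consider any $G$ with $\Sigma(G)\subseteq\Sigma(V)$.

If $E\notin\Sigma(G)$, then $\chi(G)=0=r_E(G)$ by minimality. Otherwise $E$ splits $G$, and $\chi$ kills the complements by minimality. Thus
$$\chi(G)^n=r_E(G)^n\chi(E)\quad\text{for all large }n.$$
Taking $G=V$ shows that $\chi(E)\neq0$. Comparing consecutive values of $n$ then gives $\chi(G)=r_E(G)$ for every such $G$. In particular $\chi(E)=1$. For arbitrary $G'$, taking $G=E\otimes G'$ gives $\chi(G')=r_E(G')$, as claimed.

Applying this to $r_{E'}$ for any reduced $E'$, and using antisymmetry, shows that $\mathcal E=\mathcal E_0$. So $\mathcal E$ is finite and (b) holds.

Every prime ideal of $R(Q)$ now contains the kernel of
$$(r_E)_{E\in\mathcal E}\colon R(Q)\to\mathbb Z^{\mathcal E}.$$
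Since the target is reduced, this kernel is the nilradical. The matrix $(r_E(E'))$ is unitriangular, so $\mathcal E$ maps to a basis of $\mathbb Z^{\mathcal E}$. This proves (a), and with it Theorem B.

In particular, (3) implies (1). Together with §§3 and 4, this proves Theorem A. ∎
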